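# Filtrations with continuous martingales: a Gaussian model for each, a complete invariant for almost all

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nontrivial filtration has only continuous martingales if and only if it is the record of a continuous sequence of linear observations of one white noise, each observation being chosen in view of the past (Theorem 3.7). In particular, a Brownian motion has the predictable representation property if and only if some predictable rotation of it generates the whole σ-field (Theorem 3.8). Generating innovations need not exist when the order of observation is fixed. They always exist when it may depend on the past.

Almost all filtrations, in the sense of Tsirelson's topological zero-one law, have only continuous martingales. We classify a comeager set of them completely. The invariant is one measure on the unit square, taken up to densities of the form $h(s)h(t)$ (Theorem 4.5).

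## 1. Preliminaries on the innovation problem

### 1a. Martingales

Probability spaces are Lebesgue–Rokhlin spaces, and σ-fields contain the null sets. Time runs over $[0,1]$. A filtration $(\mathcal F_t)$ is right-continuous, and $\mathcal F_0$ is trivial. We write $L^2_0$ for the centered part of $L^2(\mathcal F_1)$ and identify $\xi\in L^2_0$ with its martingale $\xi_t=\mathbb E(\xi\mid\mathcal F_t)$. For a vector martingale, $\langle\xi\rangle$ is the matrix of brackets. For stochastic calculus see [RY].

A family of martingales has the *representation property* if stochastic integrals against its members span a dense subspace of $L^2_0$.

**1.1 Definition.** A filtration is *diffusive* if $\mathcal F_1$ is nontrivial and every martingale has a continuous version.

By Doob's inequality it suffices to check a total set of martingales. A diffusive filtration has a sequence of pairwise orthogonal martingales with the representation property (orthogonalize a dense sequence). Convergence in $L^2_0$ implies uniform convergence in probability of the martingales and of their brackets.

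### 1b. Earlier results

A filtration is *weakly Brownian* if one of its Brownian motions has the representation property. Must it be generated by a Brownian motion? The question goes back to Stroock and Yor [SY], and [T98] is a survey.

The answer is negative. Dubins, Feldman, Smorodinsky and Tsirelson [DFST] obtained a counterexample by a change of measure, building on Vershik's nonstandard sequences of σ-fields [Ve]. Émery and Schachermayer [ES] obtained one by a change of time. Tsirelson [T97] showed that Walsh's Brownian motion on three rays is a counterexample, and here no time change helps [BEKSY]. On the positive side, Émery [Em] gave a criterion for filtrations that are already Brownian after each positive time.

Üstünel and Zakai studied filtrations on Wiener space given by a *deterministic* resolution of the identity [UZ97]. They also showed that predictable rotations preserve the Wiener measure [UZ95], [Za]. We prove that *random* resolutions give all diffusive filtrations.

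### 1c. Gaussian systems and Gaussian models

**1.2 Definition.** A *Gaussian system* is a sequence $W=(W^1,W^2,\dots)$ of continuous martingales in $L^2_0$ such that $\langle W^i,W^j\rangle_1=\delta_{ij}$ almost surely.

Put $P_t^{ij}=\langle W^i,W^j\rangle_t$. Almost surely $(P_t)$ is an increasing family of positive contractions of $\ell^2$, going from $0$ to $I$. Being monotone and weakly continuous, it is strongly continuous.

The next lemma is the classical exponential-martingale argument for the representation property; compare [DS] and [RY, Ch. V].

**1.3 Lemma.** In a Gaussian system the $W^j$ are independent and standard normal. Given $\mathcal F_t$, the law of $W$ is Gaussian with mean $W_t$ and covariance $I-P_t$. If $W$ generates $\mathcal F_1$, then the $W^j$ have the representation property and $\mathcal F_t=\sigma(P_t,W_t)$.

*Proof.* For finitely supported $h$, the process $\exp\big(\mathrm i\,h\cdot W_t+\frac12(P_th,h)\big)$ is a bounded martingale, and is $1$ plus an integral against $h\cdot W$. This gives the conditional law. If $W$ generates $\mathcal F_1$, these martingales are total. Also, a bounded $\mathcal F_t$-measurable variable is then of the form $f(W)=\mathbb E(f(W)\mid\mathcal F_t)$, which is a function of $(P_t,W_t)$. ∎

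**1.4 Definition.** A *Gaussian model* of a filtration is a pair $(W,P)$ with the following properties.

(a) $W=(W^1,W^2,\dots)$ is a sequence of independent standard normal variables generating $\mathcal F_1$.

(b) $(P_t)$ is an adapted process. Almost surely it is an increasing, strongly continuous family of *orthogonal projections* in $\ell^2$, with $P_0=0$ and $P_1=I$.

(c) For some deterministic $n_1<n_2<\dots$, almost surely each limit
$$(P_tW)^i=\lim_{l\to\infty}\sum_{j\le n_l}P_t^{ij}W^j$$
exists uniformly in $t$.

(d) $\mathcal F_t=\sigma(P_t,P_tW)$ for each $t$.

(e) Given $\mathcal F_t$, the law of $W$ is Gaussian with mean $P_tW$ and covariance $I-P_t$.

Here $P_tW$ is the part of the white noise observed by time $t$. By (a), the choice of what to observe uses no outside randomness. By (e), it reveals nothing about the unobserved part. After identifying $\ell^2$ with a space of functions, the Brownian filtration corresponds to multiplication by $\mathbf 1_{[0,t]}$, and its time changes to multiplication by $\mathbf 1_{[0,\tau_t]}$.

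## 2. Gaussian systems as a Polish space

Until Theorem 3.7 the filtration is diffusive. Its Gaussian systems form a closed subset $\mathcal W$ of $(L^2_0)^\infty$, hence a Polish space.

### 2a. A change of time

Call $K\in L^2_0$ *dominant* if $d\langle\xi\rangle\ll d\langle K\rangle$ almost surely, for each $\xi\in L^2_0$.

**2.1 Lemma.** There is a dominant $K$ with $\langle K\rangle_1=1$ almost surely.

*Proof.* Summing an orthogonal representing sequence with small positive weights gives a dominant $N$. Put $\Pi_t=\mathbb E(\langle N\rangle_1\mid\mathcal F_t)-\langle N\rangle_t$. This process is continuous and nonnegative, with $\Pi_0>0=\Pi_1$. Let $\zeta$ be its first zero. Then $\langle N\rangle$ is constant after $\zeta$. For $t<\zeta$ put
$$A_t=\int_0^t\frac{d\langle N\rangle}{\Pi}+\int_0^t\frac{d\langle\Pi\rangle}{\Pi^2}.$$
On $[0,\zeta)$ the measures $dA$ and $d\langle N\rangle$ are equivalent. If $A_{\zeta-}$ were finite, Itô's formula would give $\log\Pi$ a finite limit at $\zeta$. So $A_{\zeta-}=\infty$. Take $K=\int_0^\zeta(e^{-A}\,dA/d\langle N\rangle)^{1/2}\,dN$. ∎

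Pass to the filtration $\mathcal F_{\tau_s}$, where $\tau_s=1\wedge\inf\{t:\langle K\rangle_t>s\}$. Every martingale is constant on the intervals where $\langle K\rangle$ is constant. Hence $\xi'_s=\xi_{\tau_s}$ is continuous and $\xi_t=\xi'_{\langle K\rangle_t}$, and the same holds for brackets. The σ-field $\mathcal F_1$ and the space $\mathcal W$ do not change. Neither do the conclusions of Propositions 2.7 and 3.6 below. In proving them we may therefore assume the following.

**2.2 Assumption.** The filtration has a one-dimensional Brownian motion $B$. It also has pairwise orthogonal martingales $M^1,M^2,\dots$ with the representation property, such that $d\langle M^i\rangle=\mathbf 1_{\Delta_i}dt$ for predictable (possibly empty) sets $\Delta_i$.

Wiener integrals of $B$ show that $\mathcal W$ is nonempty.

### 2b. The construction

Fix $k$ and $T\in(0,1)$, and put $T'=(1+T)/2$. Let $G^1,G^2,\dots$ be the Wiener integrals against $B$ of an orthonormal sequence in $L^2[T,T']$. Let $G'\in\mathbb R^k$ be obtained likewise on $[T',1]$.

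Call a martingale *tame* if it starts at $0$, is constant after $T$, and has bounded bracket. Given a finite partition of $[0,T]$ and finitely many indices $i$, the *blocks* are the martingales
$$N^j=(M^i_{t'}-M^i_t)/\sqrt{t'-t},$$
where $(t,t']$ is an interval of the partition. We number them chronologically by $j\in J$. They are tame and pairwise orthogonal, with brackets at most $1$.

For a tame $\mathbb R^k$-valued $L$ define
$$Y=\int_0^T(I+\langle L\rangle_s)^{-1}dL_s+(I+\langle L\rangle_T)^{-1/2}G',\qquad \Sigma_t=I-\langle Y\rangle_t. \tag{2.3}$$
Differentiating the inverse matrix gives $\Sigma_t=(I+\langle L\rangle_t)^{-1}$ for $t\le T'$, and so $\Sigma_1=0$. These are the Kalman–Bucy equations, also familiar from stochastic localization [El].

For a tame scalar $N$ define
$$\tilde N=N-\int_0^1\langle L,N\rangle_s\cdot dY_s,\qquad \hat N_t=N_t-\int_0^t(Y-Y_s)\cdot d\langle L,N\rangle_s . \tag{2.4}$$
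Integration by parts gives $\tilde N=\hat N_T$. If $N$ vanishes on $[0,s]$, both operations commute with multiplication by bounded $\mathcal F_s$-measurable variables. For vectors they act coordinatewise.

**2.5 Lemma.** Let $N$ be tame and $\mathbb R^n$-valued, with $\langle N\rangle_T\le I$. Put
$$Z=\tilde N+(I-\langle N\rangle_T)^{1/2}(G^1,\dots,G^n).$$
Then $(Y,Z,G^{n+1},G^{n+2},\dots)\in\mathcal W$, and $\langle Y,Z^j\rangle_t=\Sigma_t\langle L,N^j\rangle_t$.

*Proof.* Write $A^j=\langle L,N^j\rangle$. Since $d\langle Y,N^j\rangle=\Sigma\,dA^j$ and $d\langle Y\rangle=-d\Sigma$, the product rule gives
$$\langle Y,\tilde N^j\rangle_t=\Sigma_tA^j_t,\qquad \langle\tilde N^i,\tilde N^j\rangle_t=\langle N^i,N^j\rangle_t-A^i_t\cdot\Sigma_tA^j_t .$$
Now use $\Sigma_1=0$. The martingales $G^j$ move only on $[T,T']$, where $Y$ and $\tilde N$ are constant. ∎

**2.6 Lemma.** (a) For fixed $T$, both $Y$ and $\Sigma_T$ depend continuously on $L$ in $L^2$. Also $\tilde N$ depends continuously on $(L,N)$, as long as their brackets stay uniformly bounded.

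(b) Let $W\in\mathcal W$ and $\varepsilon>0$. For every $T$ close enough to $1$ there is a tame $L$ with $\|Y-(W^1,\dots,W^k)\|_2<\varepsilon$ and $\mathbb E\operatorname{tr}\Sigma_T<\varepsilon$.

*Proof.* (a) In the stochastic integrals of (2.3) and (2.4) the integrators converge in $L^2$. The integrands are uniformly bounded and converge uniformly in probability.

(b) Put $V_t=\sqrt T\,(W^1,\dots,W^k)_{t\wedge T}$ and $L=\int(I-\langle V\rangle)^{-1}dV$. Then $I+\langle L\rangle=(I-\langle V\rangle)^{-1}$ is bounded, and $Y_t=V_t$ for $t\le T$. As $T\to1$ we have $V\to(W^1,\dots,W^k)$ and $\|Y-V\|_2^2=\mathbb E\operatorname{tr}\Sigma_T=k-\|V\|_2^2\to0$. ∎

### 2c. Linearity

**2.7 Proposition.** For comeager many $W\in\mathcal W$, conditions 1.4(b) and 1.4(c) hold, and $P_tW=W_t$.

*Proof.* The function
$$\operatorname{err}_{k,n}(W)=\mathbb E\Big(1\wedge\max_{i\le k}\sup_t\Big|W^i_t-\sum_{j\le n}P_t^{ij}W^j\Big|\Big)$$
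is continuous on $\mathcal W$. Let $O_k$ be the open set where $\operatorname{err}_{k,n}<2^{-k}$ for some $n\ge k$. We show that it is dense. Since $\operatorname{err}_{k,n}$ increases with $k$, it suffices, for every $k$, to approximate the first $k$ coordinates of a given system while making $\operatorname{err}_{k,n}$ arbitrarily small.

By Lemma 2.6 and the representation property we can approximate them by $Y$, with $\mathbb E\operatorname{tr}\Sigma_T<\varepsilon$ and $L=\sum_jl_jN^j$. Here the $N^j$ are blocks, and $l_j\in\mathbb R^k$ is bounded and known when $N^j$ starts. Cut each block into $m$ pieces,
$$N^{jr}=\sqrt m\int\mathbf 1_{\{(r-1)/m<\langle N^j\rangle\le r/m\}}\,dN^j ,$$
and apply Lemma 2.5 to the vector of all pieces. For $n=k+m|J|$, the sums occurring in $\operatorname{err}_{k,n}$ form the vector $(I-\Sigma_t)Y+\Sigma_t\Xi_t$, where
$$\Xi_t=m^{-1/2}\sum_{j,r}l_j\langle N^{jr}\rangle_tZ^{jr}.$$

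Compare this with $\hat L_t=m^{-1/2}\sum_{j,r}l_j\hat N^{jr}_t$. The corresponding terms agree when $\langle N^{jr}\rangle_t$ is $0$ or $1$. For given $j$ and $t$, at most one $r$ is exceptional. The variables $Z^{jr}$ and $\sup_t|\hat N^{jr}_t|$ have fourth moments bounded independently of $m$, by (2.4) and the Kunita–Watanabe inequality. So their maximum over $r$ is $O(m^{1/4})$ in $L^4$. Hence $\sup_t|\Xi_t-\hat L_t|\to0$ in probability as $m\to\infty$.

For $t\le T'$ we have $d(\Sigma^{-1}_tY_t)=dL_t+d\langle L\rangle_tY_t$. This gives $\hat L_t=Y-\Sigma_t^{-1}(Y-Y_t)$, that is,
$$(I-\Sigma_t)Y+\Sigma_t\hat L_t=Y_t .$$
For $t\ge T'$ the left side equals $Y_T+\Sigma_T^{1/2}\langle G'\rangle_tG'$, while $Y_t=Y_T+\Sigma_T^{1/2}G'_t$. The supremum of their difference has mean at most $4\sqrt{k\varepsilon}$. Density follows.

For $W\in\bigcap_kO_k$, the Borel–Cantelli lemma gives 1.4(c) with limit $W_t$. Fix $i$ and $t$, and let $c_l$ be the vector $P_te_i$ truncated after $n_l$ coordinates. The limit of $c_l\cdot W$ is $\mathcal F_t$-measurable. By Lemma 1.3,
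$$\exp\big(-\tfrac12((I-P_t)c_l,c_l)\big)=\big|\mathbb E(e^{\mathrm i\,c_l\cdot W}\mid\mathcal F_t)\big|\to1 .$$
Thus $(I-P_t)P_te_i=0$. So $P_t$ is a projection for all rational $t$, and by continuity for all $t$. ∎

## 3. Gaussian systems as generators

In 3a and 3b, $Y$ is given by (2.3), $\chi$ is the indicator of an event in $\mathcal F_T$, and
$$\delta=\mathbb E\big(\chi-\mathbb E(\chi\mid Y)\big)^2>0 .$$
We will add coordinates that recover a definite part of $\chi-\mathbb E(\chi\mid Y)$, changing $Y$ arbitrarily little.

### 3a. Enlargement

**3.1 Lemma.** There exist blocks $(N^j)_{j\in J}$, an integer $m\ge|J|$, a finite partition $\mathcal A$ of $\mathbb R^k$ into cells with null boundaries, and random coefficients
$$u_j(a)=\sigma_j(a)\sqrt{n_j(a)/m}\qquad(a\in\mathcal A)$$
with the following properties. The signs $\sigma_j(a)$ and the integers $n_j(a)\ge0$ are known when $N^j$ starts, $\sum_jn_j(a)\le m$ for every $a$, and
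$$\mathbb E\Big(\chi\sum_ju_j(a(Y))\,\tilde N^j\Big)>\delta/3 . \tag{3.2}$$
Here $a(y)$ is the cell containing $y$.

*Proof.* The first paragraph is the standard argument for initial enlargements [Ja], [Am]. Put $\mathcal G_t=\mathcal F_t\vee\sigma(Y)$ for $t\le T$. By Lemma 1.3, the conditional law of $Y$ given $\mathcal F_t$ has a positive density $p_t(y)$ with respect to its unconditional law, and $dp_t(y)=p_t(y)(y-Y_t)\cdot dL_t$. Under $\mathbb Q=p_T(Y)^{-1}\mathbb P$, the vector $Y$ is independent of $\mathcal F_T$, and $\mathbb Q=\mathbb P$ on $\mathcal F_T$. Products $f(Y)\xi$ are total. So all $(\mathcal G,\mathbb Q)$-martingales are continuous, and those starting at $0$ are represented by the $M^i$. The density of $\mathbb P$ on $\mathcal G_t$ is $p_t(Y)$, so the Girsanov transform of $M^i$ is $\hat M^i$. This transform is a bijection of local martingales that preserves brackets. Hence the $\hat M^i$ represent the $(\mathcal G,\mathbb P)$-martingales starting at $0$.

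Write $\chi-\mathbb E(\chi\mid Y)=\sum_i\int_0^Tg^i\,d\hat M^i$, with $g^i$ vanishing off $\Delta_i$, and put $\Gamma_t=\int_0^t|g|^2ds$. Then $\mathbb E\Gamma_T=\delta$ and $\mathbb E(\Gamma_T-\Gamma_t\mid\mathcal G_t)=\operatorname{Var}(\chi\mid\mathcal G_t)\le1/4$. Therefore
$$\mathbb E\Gamma_T^2=2\,\mathbb E\int_0^T(\Gamma_T-\Gamma_t)\,d\Gamma_t\le\delta/2 .$$
Let $u=\frac12g\,\mathbf 1_{\{\Gamma\le1\}}$. Its pathwise $L^2$ norm is at most $1/2$. Since $x\wedge1\ge x-x^2/4$,
$$\mathbb E\Big(\chi\sum_i\int_0^Tu^i\,d\hat M^i\Big)=\tfrac12\,\mathbb E(\Gamma_T\wedge1)\ge7\delta/16 .$$

Approximate $u$ in $L^2(\mathbb P\otimes dt;\ell^2)$ by step processes $u'$ that equal $u_j(a(Y))/\sqrt{t'-t}$ on the block $j$, with $u_j(a)$ bounded and $\mathcal F_t$-measurable. For each $a$, replace $u_j(a)$ by $0$ starting from the first $j$ at which the running sum of squares exceeds $1$. This changes $u'$ only on paths where $\|u'\|>1$, and there $\|u'\|\le2\|u'-u\|$. So the approximation survives. Finally take $m$ large and round the coefficients towards zero. ∎

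### 3b. The construction

The sum in (3.2) cannot serve as a new coordinate, because its coefficients depend on the future through $Y$. It also cannot be computed from $Y$ and the $\tilde N^j$, because the coefficients depend on a past that these need not determine. We will instead fix one function $V$ of many coordinates, and feed noise into those coordinates so that $V$ imitates the sum.

**3.3 Proposition.** For every $\varepsilon>0$ there is $W'\in\mathcal W$ whose first $k$ coordinates $Y'$ satisfy $\|Y'-Y\|_2<\varepsilon$, together with a $\sigma(W')$-measurable $V$ such that
$$\mathbb E(V\mid Y')=0,\qquad \mathbb EV^2\le2,\qquad \mathbb E(\chi V)\ge\delta/4 .$$

*Proof.* We use the data of Lemma 3.1.

**Step 1. Gaps.** Call the initial segment of length $\rho$ of each interval of the partition a *gap*. Delete from $L$ and from the blocks their increments over the gaps. Then add to the shortened $L$ any martingale $\Psi$ that moves only in the gaps and has $\operatorname{tr}\langle\Psi\rangle_T\le\rho$. Call the result $L'$, and let $Y'$ correspond to it.

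By Lemma 2.6(a) we can fix $\rho$ so small that, *for every such* $\Psi$, we have $\|Y'-Y\|_2<\varepsilon$ and (3.2) holds for $Y'$ and the shortened blocks. From now on $N^j$ is the shortened block, and tildes and $\Sigma$ refer to $L'$. We will define $\Psi$ recursively in time. This is legitimate because, for $t\le T$, the martingale $Y'$ on $[0,t]$ depends only on $L'$ on $[0,t]$.

**Step 2. The function $V$.** There are four parameters: integers $R$ and $\kappa$, and numbers $\eta>0$ and $\Lambda\ge1$. Add to $\mathcal A$ an empty cell with $n_j=\sigma_j=1$ for all $j$. Put
$$Q=\mathcal A\times\{1,\dots,m\}\times\{1,\dots,R\},\qquad \alpha_r=(rH_R)^{-1/2},\qquad H_R=\sum_{r\le R}\frac1r .$$
Elements of $Q$ are called *slots*. The unit vector $(\alpha_r)$ is the embezzling vector of van Dam and Hayden [DH]. Since $(s\lceil s/n\rceil)^{-1/2}\sim\sqrt n/s$, it satisfies
$$\sum_{s\le R}\alpha_s\,\alpha_{\lceil s/n\rceil}\to\sqrt n\qquad(R\to\infty) \tag{3.4}$$
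for each $n\ge1$.

Choose polynomials $\varphi_a$ on $\mathbb R^k$ such that $\sum_a|\varphi_a-\mathbf 1_a|<\eta$ outside a set of standard Gaussian measure at most $\eta$. Let $D\ge1$ bound their degrees. For a word $w=i_1\dots i_l$ in the letters $1,\dots,k$, write $y^w=y_{i_1}\cdots y_{i_l}$.

Define $e:\mathbb R/\mathbb Z\to\mathbb R^\kappa$ as follows. On $[\frac{l-1}{2\kappa},\frac l{2\kappa})$, for $1\le l\le\kappa$, it is the $l$-th basis vector, and $e(x+\frac12)=-e(x)$.

The new coordinates will be $Z=(\theta,z)$. Here $z\in\mathbb R^\kappa$, and $\theta$ has one coordinate $\theta_{S,w}$ for each nonempty $S\subset Q$ and each word $w$ with $0\le|w|<D$. Let $\nu$ be the dimension of $\theta$. Define *phases* $h_S$ and *pointers* $\pi_q$ in $\mathbb R/\mathbb Z$ by
$$h_S=\sum_{|w|<D}\Lambda^{D-|w|}\,\theta_{S,w}\,(Y')^w,\qquad \pi_q=\sum_{S\ni q}h_S ,$$
and put
$$U=m^{-1/2}\sum_{i\le m}\sum_{r\le R}\alpha_r\,e\big(\pi_{(a(Y'),i,r)}\big),\qquad V=U\cdot z .$$
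Whenever $(Y',\theta,z)$ is standard normal, $\mathbb E(V\mid Y')=0$ and $\mathbb EV^2=\mathbb E|U|^2$. Always $|U|\le\sqrt{mR}$. It remains to choose $\Psi$ and the vector $N$ of Lemma 2.5.

**Step 3. Clusters.** For $j\in J$ and $s\le R$ we form a *cluster* $S(j,s)\subset Q$. From each cell $a$ with $n=n_j(a)>0$ it takes the single slot $(a,i,r)$ given by
$$r=\lceil s/n\rceil,\qquad i=\sum_{j'<j}n_{j'}(a)+s-(r-1)n .$$
This slot gets the sign $\sigma_j(a)$. The clusters are disjoint, and the added cell makes them nonempty. The cluster $S(j,s)$ is known at the start of the gap preceding $N^j$.

Each remaining slot forms a cluster by itself, with sign $+1$. These clusters are known at the start of the last gap. Altogether the clusters partition $Q$, and each contains at most one slot from each cell.

**Step 4. Reading one phase.** Divide every gap into $\nu$ equal subintervals, to be used one after another. To *read $\theta_{S,w}$ with tilt $\lambda\in\mathbb R^k$* means the following. Take the next subinterval, and let $\gamma$ be the increment of $B$ over it, normalized to variance $1$. Make $\gamma$ the $(S,w)$-coordinate of $N$, and add $-\lambda\gamma$ to $\Psi$. Both $(S,w)$ and $\lambda$ must be known when the subinterval starts.

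Each coordinate of $\theta$ will be read exactly once. So Lemma 2.5 and (2.4) will give
$$\theta_{S,w}=\tilde\gamma=c_{S,w}+\lambda\cdot Y',\qquad c_{S,w}=\gamma-\int\lambda\cdot Y'_s\,d\langle\gamma\rangle_s . \tag{3.5}$$
The number $c_{S,w}$ is known when the subinterval ends. Up to a term known at its start, it equals
$$\int\big(1+(1-\langle\gamma\rangle_s)\,\lambda\cdot\Sigma_s\lambda\big)\,d\gamma_s ,$$
and this integrand is also known at the start. Hence $c_{S,w}$ is conditionally normal, with variance at least $1$.

We allow only tilts with $|\lambda|\le\min(1,\sqrt{\rho/\nu})$, so that $\Psi$ is as in Step 1. If the rule below asks for a larger tilt, we use $\lambda=0$ and record a *failure*.

**A. Claim.** Let $p(y)=\sum_{|w|\le D}p_wy^w$ be a polynomial known before any coordinate $\theta_{S,w}$ is read. These coordinates can be read so that, barring failure,
$$h_S=C_S+p(Y'),\qquad\text{where } C_S=\Lambda^Dc_{S,\emptyset}-p(0)\in\mathbb R/\mathbb Z .$$
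With or without failure, $C_S$ has conditional density at most $2$, given the past at the start of the last subinterval used.

*Proof of Claim.* Read the words in order of decreasing length, with tilts
$$\lambda_w=\Lambda^{|w|-D}\big(p_{wi}-\Lambda^{D-|w|-1}c_{S,wi}\big)_{i\le k},$$
where $c_{S,w}=0$ for $|w|=D$. By (3.5),
$$h_S=\sum_{|w|<D}\Lambda^{D-|w|}c_{S,w}(Y')^w+\sum_{1\le|w|\le D}\big(p_w-\Lambda^{D-|w|}c_{S,w}\big)(Y')^w ,$$
which equals $C_S+p(Y')$. A normal law of variance at least $1$, reduced modulo $1$, has density at most $2$. $\square$

**Step 5. Reading all phases.** Treat each cluster $S(j,s)$ in the gap preceding $N^j$. Treat the remaining clusters afterwards, in the last gap.

To treat a cluster $S$, first apply the Claim with $p=0$ to every set $S'\ne S$ that meets $S$ and has not been read yet. Sets meeting $S$ that were read earlier also had $p=0$, since clusters are disjoint. For the same reason $S$ itself is still unread. Now apply the Claim to $S$ with
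$$p=\sum_{q=(a,i,r)\in S}b_q\varphi_a,\qquad b_q\in[0,1),\quad b_q\equiv\tau_q-\sum_{S'\ni q,\ S'\ne S}C_{S'}\pmod 1 .$$
Here $\tau_q$ is $0$ or $\frac12$ according as the sign of $q$ is $+1$ or $-1$. Every nonempty subset of $Q$ meets a cluster, so each is read exactly once.

Say that two clusters $S,S'$ *collide* if $e(C_S)=\pm e(C_{S'})$. At the end of the gap preceding $N^j$ put
$$v_j=\sum_{s\le R}\alpha_s\,e(C_{S(j,s)})$$
if no collision has occurred so far, and $v_j=0$ otherwise. The nonzero $v_j$ are orthonormal. Let the $z$-part of $N$ be $\sum_jv_jN^j$.

The blocks and the increments $\gamma$ are pairwise orthogonal. So $\langle N\rangle_T\le I$, and $\langle N\rangle_T$ is the identity on the $\theta$-coordinates. Lemma 2.5 now gives $W'\in\mathcal W$, for which (3.5) holds and
$$z=\sum_jv_j\tilde N^j+\Theta G$$
with a bounded $\mathcal F_T$-measurable matrix $\Theta$. Both $\chi$ and $U$ are measurable with respect to $\mathcal F_T\vee\sigma(G')$, which is independent of $G$. Therefore
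$$\mathbb E(\chi V)=\sum_j\mathbb E\big(\chi\,(U\cdot v_j)\,\tilde N^j\big).$$

**Step 6. The estimate.** We exclude four events.

- Some two clusters collide. By the density bound this has probability at most $|Q|^2/\kappa$.
- For some cluster, $C_S$ lies within $\eta$ of a discontinuity of $e$. This has probability at most $8\kappa\eta|Q|$.
- We have $\sum_a|\varphi_a-\mathbf 1_a|(Y')\ge\eta$. This has probability at most $\eta$.
- A failure occurs. By (3.5), $|c_{S,w}|\le|\gamma|+\sup_s|Y'_s|$. The coefficients of the polynomials $p$ are bounded independently of $\Lambda$. So the largest requested tilt has mean $O(1/\Lambda)$, and the probability of failure tends to $0$ as $\Lambda\to\infty$.

Outside these events, let $a=a(Y')$, and let $q$ be a slot of the cell $a$, lying in the cluster $S$. Then $\pi_q$ is within $\eta$ of $C_S+\tau_q$. So $e(\pi_q)$ is $e(C_S)$ times the sign of $q$. Different slots of $a$ lie in different clusters, so $|U|=1$. Moreover
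$$U\cdot v_j=\sigma_j(a)\,m^{-1/2}\sum_{s\le R}\alpha_s\,\alpha_{\lceil s/n_j(a)\rceil},$$
the right side being $0$ when $n_j(a)=0$. By (3.4) this tends to $u_j(a)$ as $R\to\infty$, uniformly because $n_j(a)\le m$.

Choose $R$ large, then $\kappa$ large, then $\eta$ small, then $\Lambda$ large. Since $|U|\le\sqrt{mR}$, we obtain $\mathbb E|U|^2\le2$ and
$$\sum_j\|U\cdot v_j-u_j(a(Y'))\|_2<\delta/12 .$$
As $\|\tilde N^j\|_2\le1$, inequality (3.2) gives $\mathbb E(\chi V)\ge\delta/4$. ∎

### 3c. The structure theorem

The next step follows the Baire category approach of Burton and Rothstein to isomorphism theorems [BR].

**3.6 Proposition.** Comeager many $W\in\mathcal W$ generate $\mathcal F_1$.

*Proof.* Countably many events from $\bigcup_{T<1}\mathcal F_T$ generate $\mathcal F_1$. Let $\chi$ be the indicator of one of them. The function
$$\Phi(W)=\mathbb E\big(\chi-\mathbb E(\chi\mid W)\big)^2$$
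is the infimum of $\mathbb E(\chi-F(W^1,\dots,W^k))^2$ over all $k$ and all bounded continuous $F$. So it is upper semicontinuous. It suffices to prove that its infimum $d$ over any nonempty open set $O$ is $0$.

Suppose $d>0$. Choose $W\in O$, a large $k$, and an $L^2$-neighborhood $O'$ of $(W^1,\dots,W^k)$ with two properties. Every system beginning with a vector of $O'$ lies in $O$. Every $Y\in O'$ satisfies $\mathbb E(\chi-\mathbb E(\chi\mid Y))^2<d+d^2/32$.

Lemma 2.6(b) gives $Y\in O'$ of the form (2.3), with $\chi$ measurable at time $T$. By Lemma 2.5 this $Y$ begins a system, so its $\delta$ is at least $d$. Proposition 3.3 gives $W'$ with $Y'\in O'$. Then $W'\in O$, and yet
$$\Phi(W')\le\mathbb E\big(\chi-\mathbb E(\chi\mid Y')\big)^2-\frac{(\mathbb E\chi V)^2}{\mathbb EV^2}<d . \qquad ∎$$

We now drop the standing assumptions on the filtration.

**3.7 Theorem.** *A filtration has a Gaussian model if and only if it is diffusive. In that case comeager many of its Gaussian systems give Gaussian models.*

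*Proof.* For a diffusive filtration combine Propositions 2.7 and 3.6 with Lemma 1.3. Conversely, in a Gaussian model
$$\mathbb E(e^{\mathrm i\,h\cdot W}\mid\mathcal F_t)=\exp\big(\mathrm i\,h\cdot P_tW-\tfrac12((I-P_t)h,h)\big)$$
for finitely supported $h$. These martingales are continuous and total. ∎

**3.8 Theorem.** *Let $B$ be a $d$-dimensional Brownian motion of a filtration, $1\le d\le\infty$, and let $H=L^2([0,1];\ell^2_d)$. The following conditions are equivalent.*

(a) *$B$ has the representation property.*

(b) *There are predictable processes $u_1,u_2,\dots$, almost surely forming an orthonormal basis of $H$, such that the independent normal variables $\int_0^1u_j\cdot dB$ generate $\mathcal F_1$.*

*Given an orthonormal basis $(e_j)$ of $H$, any finite number of the $u_j$ can be made arbitrarily close to the $e_j$ in $L^2(\Omega;H)$.*

*Proof.* Lemma 1.3 shows that (b) implies (a). Assume (a). The filtration is diffusive, so there is a Gaussian model $W$ as close as we wish to the system $(\int e_j\cdot dB)_j$. Write $W^j=\int u_j\cdot dB$. The $u_j$ are almost surely orthonormal. They define a random isometry $\iota:\ell^2\to H$, and $P_t=\iota^*\mathbf 1_{[0,t]}\iota$.

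Since $P_t$ is a projection, $\|\iota^*\mathbf 1_{[0,t]}\iota h\|=\|\mathbf 1_{[0,t]}\iota h\|$. So the range of $\iota$ is invariant under every $\mathbf 1_{[0,t]}$. By Lemma 1.3, each $\int e_j\cdot dB$ is a limit of elementary integrals against the $W^i$. Their integrands with respect to $B$ lie pathwise in the range of $\iota$. Hence so does $e_j$, and $\iota$ is onto. ∎

Thus $B^*=\sum_jW^j\int_0^\cdot e_j\,ds$ is a Brownian path that generates $\mathcal F_1$, and it is a rotation of $B$ in the sense of [UZ95]. This covers the equations of Tanaka and Tsirelson, every measure equivalent to the Wiener measure, and Walsh's Brownian motion. The counterexamples of 1b show that $B^*$ cannot in general be a Brownian motion *of the filtration*.

**3.9 Corollary.** Let $(\mathcal F_n)_{n\le0}$ be increasing with trivial intersection, and suppose that each $\mathcal F_{n-1}$ has a nonatomic independent complement in $\mathcal F_n$. Whether or not it is standard in Vershik's sense, the sequence is obtained by sampling a Gaussian model at the times $2^n$.

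*Proof.* Generate the $n$-th complement by a Brownian motion on $[2^{n-1},2^n]$. In the resulting filtration, martingales are continuous on $(0,1]$. They are continuous at $0$ by reverse martingale convergence. ∎

**3.10 Note.** The projections $P_t(\omega)$ and $P_s(\omega')$ need not commute. We do not know whether they can always be chosen to be multiplications by indicators of random sets.

## 4. Isomorphism of typical filtrations as equivalence of measures

### 4a. A comeager class

**4.1.** Let $X=X_{[0,1]}$ be Tsirelson's Polish space [T01]. Its points are filtrations on a fixed nonatomic probability space $\Omega$ such that $\mathcal F_0$ is trivial, the operators $E_t=\mathbb E(\cdot\mid\mathcal F_t)$ are strongly continuous in $t$, and $\mathcal F_1$ has a nonatomic independent complement. Convergence means strong convergence of $E_t$, uniformly in $t$. A filtration is *conditionally nonatomic* if $\mathcal F_s$ has a nonatomic independent complement in $\mathcal F_t$ whenever $s<t$. We use three results of [T01].

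(a) Conditionally nonatomic filtrations form a dense $G_\delta$ set (Theorem 4.16).

(b) The isomorphism class of each of them is dense (Theorem 4.20).

(c) Every neighborhood of $x\in X$ contains all $y\in X$ that agree with $x$ on a suitable finite set of times (Lemma 4.19).

**4.2 Definition.** A filtration has *simple spectrum* if, for some $\xi\in L^2_0$, the variables $\xi_t$ span a dense subspace of $L^2_0$. Let $X^*$ be the set of conditionally nonatomic, diffusive filtrations in $X$ with simple spectrum.

**4.3 Theorem.** *$X^*$ is a dense $G_\delta$ subset of $X$.*

*Proof.* For bounded $f$ let $q_f(x)$ be the infimum of $\sum_l\mathbb E|E_{t_{l+1}}f-E_{t_l}f|^4$ over finite partitions of $[0,1]$. It is upper semicontinuous in $x$. It vanishes exactly when the martingale of $f$ is continuous. Indeed, Doob's inequality bounds the fourth moment of the largest jump by a multiple of $q_f$. Conversely, the sums of squared increments are bounded in $L^2$, and for a continuous martingale the largest increment tends to $0$ boundedly.

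Taking a countable dense set of $f$, we see that diffusive filtrations form a $G_\delta$ set. It contains the Brownian class, so it is dense by 4.1(b).

Next let $(f_i)$ be dense among the centered elements of $L^2(\Omega)$. Let $O_n$ be the set of $x$ for which some centered $g$ has $E_1f_1,\dots,E_1f_n$ at distance less than $1/n$ from the span of the $E_tg$. This set is open.

The intersection of the $O_n$ is the set of filtrations with simple spectrum, by the argument of Katok and Stepin [KS]. If the spectrum is not simple, the resolution $(E_t)$ has a reducing subspace $L^2(\nu;\mathbb R^2)$ in $L^2_0$, where $\nu$ is a probability measure. The squared distances from its two constant basis vectors to any cyclic subspace add up to at least $1$.

It remains to show that $O_n$ is dense. Let $x$ be conditionally nonatomic, and let $0=t_0<\dots<t_\ell=1$. By 4.1(a) and 4.1(c) it suffices to find $y\in O_n$ that agrees with $x$ at these times.

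Generate an independent complement $\mathcal E_l$ of $\mathcal F_{t_{l-1}}$ in $\mathcal F_{t_l}$ by a sequence of independent fair signs. Keep the first $m$ signs of each sequence, and list them as $\epsilon_1,\dots,\epsilon_{m\ell}$. For large $m$, each of $E_1f_1,\dots,E_1f_n$ is within $1/n$ of a centered function of these signs. By the isomorphism theorem for Lebesgue spaces there is a Brownian motion $\beta$ on $[0,m\ell]$ whose increments over $[(l-1)m,lm]$ generate $\mathcal E_l$, with $\epsilon_r=\operatorname{sgn}(\beta_r-\beta_{r-1})$.

To each sign word $w$ of length $r\in[(l-1)m,lm)$ assign an interval $I_w\subset(t_{l-1},t_l)$. Take these intervals disjoint, with longer words placed later. Let $\tau_t$ start at $0$, grow linearly from $r$ to $r+1$ during $I_{\epsilon_1\dots\epsilon_r}$, and stay constant otherwise. Let $y$ be the filtration of $\beta$ at the stopping times $\tau_t$. It lies in $X$ and agrees with $x$ at the $t_l$.

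In $y$, the martingale of $g=\sum_r\epsilon_r$ has the increment $\mathbf 1_{\{\epsilon_1\dots\epsilon_r=w\}}\epsilon_{r+1}$ over $I_w$. These Haar functions span all centered functions of the signs. So $y\in O_n$. ∎

### 4b. The invariant

A *clock* of a diffusive filtration is a random measure $\mu=d\langle K\rangle$, where $K$ is dominant and $\mathbb E\langle K\rangle_1^2<\infty$. Clocks exist by Lemma 2.1. Put
$$C_\mu=\mathbb E(\mu\otimes\mu).$$
This is a finite deterministic measure on $[0,1]^2$.

**4.4 Lemma.** Let $\mu$ be a clock of $x\in X^*$.

(a) Every other clock of $x$ is $h\mu$ for a deterministic Borel function $h>0$.

(b) For $t>0$, the variables $\int_0^tg\,d\mu$, with $g\ge0$ bounded and deterministic, are dense in the positive cone $L^2_+(\mathcal F_t)$.

*Proof.* (a) Let $\xi$ be as in Definition 4.2. Every element of $L^2_0$ is $\int g\,d\xi$ with deterministic $g$. For a dominant element, $g\ne0$ almost everywhere. This gives (a).

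(b) Apply the same fact to $\int H\,d\xi$. It shows that every bounded predictable $H$ equals a deterministic function, almost everywhere for $\mathbb P(d\omega)\mu(\omega,dr)$.

Let $s<t$. On the event $\mu(s,t]=0$, all martingales are constant on $[s,t]$. Apply this to a uniformly distributed $\mathcal F_t$-measurable variable independent of $\mathcal F_s$. It follows that $\mu(s,t]>0$ almost surely.

For bounded $f\in L^2_+(\mathcal F_s)$ put $H_r=n\,\mathbf 1_{(s,t]}(r)\,\mathbf 1_{\{n\mu(s,r]\le f\}}$. Then
$$\int H\,d\mu=f\wedge n\mu(s,t]\to f\qquad(n\to\infty),$$
and $H$ may be replaced by a deterministic function. Finally let $s\uparrow t$. ∎

**4.5 Theorem.** *Let $x,x'\in X^*$ have clocks $\mu,\mu'$. The two filtrations are isomorphic if and only if*
$$C_{\mu'}(ds,dt)=h(s)\,h(t)\,C_\mu(ds,dt)$$
*for some Borel function $h:[0,1]\to(0,\infty)$. The isomorphism is then unique.*

*Proof.* An isomorphism sends clocks to clocks, so necessity follows from Lemma 4.4(a).

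Conversely, assume the relation. Then $\mathbb E(\int h\,d\mu)^2<\infty$, so $h\mu$ is a clock of $x$. We may therefore assume $C_\mu=C_{\mu'}$. The map $\int g\,d\mu\mapsto\int g\,d\mu'$, for bounded Borel $g$, is then an isometry. By Lemma 4.4(b) it extends to a unitary operator $A:L^2(\mathcal F_1)\to L^2(\mathcal F'_1)$ that maps $L^2_+(\mathcal F_t)$ onto $L^2_+(\mathcal F'_t)$ for every $t>0$.

The intersection of these cones consists of constants, so $A1=1$. Hence $A$ preserves the order interval $\{0\le f\le1\}$ and its extreme points, which are the indicators. It also preserves order and expectations. Thus it is an isomorphism of measure algebras sending $\mathcal F_t$ to $\mathcal F'_t$.

An automorphism of $x$ sends $\mu$ to a clock $h\mu$ with the same mean measure. So $h\mu=\mu$, and by Lemma 4.4(b) the automorphism is the identity. This proves uniqueness. ∎

**4.6 Corollary.** Isomorphism is a Borel relation on the comeager set $X^*$.

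*Proof.* Isomorphisms from $x$ to $x'$ correspond to contractions $A$ of $L^2(\Omega)$ that preserve positivity and satisfy $A1=1$, $A^*A=E_1$, $AA^*=E'_1$ and $AE_t=E'_tA$. The triples $(x,x',A)$ form a Borel set. By uniqueness it projects injectively to the pairs. The Lusin–Souslin theorem [Ke, 15.1] applies. ∎

For measure preserving transformations, Borel isomorphism on a comeager set is a result of Foreman, Rudolph and Weiss [FRW].

**4.7 Note.** The invariant takes a continuum of values. By the proof of Lemma 4.4, the marginal of $C_\mu$ has full support, and it is nonatomic. Increasing homeomorphisms of the time interval preserve $X^*$, and they carry this marginal to every measure class of that kind.
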